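\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\theconjecture}{\Alph{conjecture}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Mixed moments and the size of the zeta-function]{Mixed moments of Hardy's function and the size of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bailey, Bettin, Blower, Conrey, Prokhorov, Rubinstein and Snaith conjectured a formula for the quotient of a mixed moment of Hardy's function by the pure moment of the same degree. Although these quotients are scale invariant, we show that they control the size of the zeta-function. A single case of the conjecture implies $\int_0^T|\zeta(\frac12+it)|^6dt\ll T(\log T)^9$. Its extension to higher derivatives implies the Keating--Snaith formula for every even moment, including the arithmetic factor, and hence the Lindel\"of hypothesis. Both implications come from unconditional inequalities.
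\end{abstract}
\maketitle

\section{Introduction}

Random matrix theory predicts how large the Riemann zeta-function is on the critical line, and it also predicts the shape of its large peaks. The conjecture on mixed moments in \cite{BBB} concerns the shape alone. It is stated for a quotient of two moments of equal degree, from which the arithmetic factor and the unknown order of magnitude have disappeared. Our aim is to show that the size can be recovered from the shape, with no hypothesis on the zeros. Section \ref{s:one} treats the sixth moment and Section \ref{s:two} treats all even moments. The two main lemmas are proved in Sections \ref{s:freq} and \ref{s:mult}. In Section \ref{s:comp} we evaluate the constants and check them against known formulae, and Section \ref{s:eight} deals with the eighth moment.

Hardy's function is $Z(t)=e^{i\theta(t)}\zeta(\frac12+it)$, where $\theta(t)=\arg\Gamma(\frac14+\frac{it}2)-\frac t2\log\pi$. It is real and even. For a positive integer $K$, the conjecture of Keating and Snaith \cite{KS} is
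\begin{equation}\label{KS}
I_K(T):=\int_0^TZ(t)^{2K}dt\sim a_Kg_KT(\log T)^{K^2},
\end{equation}
where
\[
a_K=\prod_p\Big(1-\frac1p\Big)^{K^2}\sum_{j\ge0}\frac{d_K(p^j)^2}{p^j},\qquad g_K=\prod_{j=0}^{K-1}\frac{j!}{(j+K)!}.
\]
Conjecture 1 of \cite{BBB} expresses $\int_0^TZ'^{\,2K-2M}Z^{2M}dt/I_K(T)$ through a Painlev\'e transcendent. We need only the case $M=K-1$, in which the constant goes back to Hughes \cite{Hug}.

\begin{conjecture}\label{cA} As $T\to\infty$,
\[
\frac{\int_0^TZ'(t)^2Z(t)^{2K-2}dt}{\int_0^TZ(t)^{2K}dt}\sim\frac{(\log T)^2}{4(4K^2-1)}.
\]
\end{conjecture}

Up to a factor $K^2$, the numerator is the mean square of $(Z^K)'$. Thus Conjecture \ref{cA} is the case $r=1$ of the next statement, which is the prediction of the same model for higher derivatives (compare \cite{CFKRS,KW}).

\begin{conjecture}\label{cB} As $T\to\infty$,
\[
\frac{\int_0^T\big((Z^K)^{(r)}(t)\big)^2dt}{\int_0^TZ(t)^{2K}dt}\sim\rho_{K,r}(\log T)^{2r},
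\]
where $\rho_{K,r}$ is the corresponding limit for $U(N)$, given in \eqref{rho}.
\end{conjecture}

We recall what is known. The formula \eqref{KS} and Conjecture \ref{cA} are theorems for $K=1,2$; see \cite{Tit,Con}. For $K=3$, where \eqref{KS} is the conjecture of Conrey and Ghosh \cite{CG} with $9!\,g_3=42$, Wang \cite{Wang} has announced an unconditional lower bound with constant $41.80$. Upper bounds are much further from the truth. Heath-Brown's estimate $I_3(T)\ll T^{5/4+\epsilon}$ \cite{HB} stood until de Faveri and Pandey \cite{dFP} reduced the exponent by $1/60$. The expected order $T(\log T)^9$ is known on the Riemann hypothesis, by work of Soundararajan \cite{Sou} and Harper \cite{Har}, and on a ternary additive divisor conjecture with a strong error term, by work of Ng \cite{Ng}. For the order of mixed moments see Curran and Heycock \cite{CH}.

Throughout the paper $L=\log T$ and
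\[
\av F=\frac1{2T}\int_\R F(t)e^{-|t|/T}dt,\qquad \|F\|_p=\av{|F|^p}^{1/p}.
\]
In particular $I_K(T)\le eT\av{Z^{2K}}$. Our first result concerns $K=3$, where the constant in Conjecture \ref{cA} is $1/140$.

\begin{theorem}\label{t1}
For every $\epsilon>0$ and all large $T$,
\begin{equation}\label{main}
\av{Z'^{\,2}Z^4}\le\Big(\frac1{180}+\epsilon\Big)L^2\av{Z^6}+O_\epsilon(L^{11}).
\end{equation}
Consequently, if
\begin{equation}\label{hyp}
\liminf_{T\to\infty}\frac{\int_0^TZ'(t)^2Z(t)^4dt}{(\log T)^2\int_0^TZ(t)^6dt}>\frac1{180},
\end{equation}
and in particular if Conjecture \ref{cA} holds for $K=3$, then
\[
\int_0^T|\zeta(\tfrac12+it)|^6dt\ll T(\log T)^9.
\]
\end{theorem}

The second result holds for every $K$ and determines the constant as well. It says that the two quantities
\[
R_{K,r}(T)=\frac{\av{((Z^K)^{(r)})^2}}{\rho_{K,r}L^{2r}\av{Z^{2K}}},\qquad \kappa_K(T)=\frac{a_Kg_KL^{K^2}}{\av{Z^{2K}}}
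\]
agree up to an error exponentially small in $r$. Conjecture \ref{cB} predicts that the first tends to $1$, and \eqref{KS} predicts that the second does.

\begin{theorem}\label{t2}
Let $K\ge2$ and $r\ge1$ be integers, and put $\varepsilon_{K,r}=(K/2-1)^{2r}/\rho_{K,r}$. Then $\varepsilon_{K,r}\ll_K\big(\frac{K-2}{K-1}\big)^{2r}$, and as $T\to\infty$ we have $\kappa_K(T)\ll_K1$ and
\begin{equation}\label{sandwich}
(1-\varepsilon_{K,r})\kappa_K(T)-o(1)\le R_{K,r}(T)\le\kappa_K(T)+\varepsilon_{K,r}+o(1).
\end{equation}
Consequently:
\begin{itemize}
\item[(a)] $I_K(T)\ll T(\log T)^{K^2}$ if and only if $\liminf_{T\to\infty}R_{K,r}(T)>\varepsilon_{K,r}$ for some $r$;
\item[(b)] \eqref{KS} holds if and only if $\lim_{r\to\infty}\limsup_{T\to\infty}|R_{K,r}(T)-1|=0$;
\item[(c)] if Conjecture \ref{cB} holds for $K$ and infinitely many $r$, then \eqref{KS} holds for $K$;
\item[(d)] if for each $K$ Conjecture \ref{cB} holds for one $r$ with $\varepsilon_{K,r}<1$, then the Lindel\"of hypothesis is true.
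\end{itemize}
\end{theorem}

We do not prove Conjecture \ref{cA} or \ref{cB} for any $K\ge3$. The inequalities and equivalences above are unconditional, but the resulting upper bounds for $I_K(T)$ are not. For $K\ge4$ our method does not obtain the sharp order from the first derivative alone. For $K=4$ it gives $I_4(T)\ll T^{1.224}$; see Proposition \ref{p8}.

The idea is as follows. Near height $T$ the function $Z$ is a superposition of frequencies $\xi L$ with $|\xi|\le\frac12$. Those with $|\xi|>\frac16$ come from a Dirichlet polynomial of length $T^{1/3}$, whose sixth moment is $O(L^9)$. If the sixth moment of $Z$ were much larger than this, it would be carried by the frequencies $|\xi|\le\frac16$. Bernstein's inequality would then bound the quotient in \eqref{hyp} by $\frac15\cdot\frac1{36}$.

The closest earlier idea is due to Hall \cite{Hall}, who applied Wirtinger inequalities to the same quotients in order to find large gaps between zeros. We use an inequality in the opposite direction. Short Dirichlet polynomials are the usual source of lower bounds for moments, and the decomposition of $Z$ by frequency is used for that purpose in \cite{Wang}. Bettin and Conrey \cite{BC} pass from the shifted moment conjecture to the mean square of truncations of $\zeta^K$, and Theorem \ref{t2} can be regarded as a converse. We have not found the implications above in the literature.

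Two known theorems are our starting point. The first is the mean value theorem for Dirichlet polynomials.

\begin{theorem}[Montgomery and Vaughan \cite{MV}]\label{tMV}
Let $Q(t)=\sum_{n\le N}b_nn^{-it}$. For all real $U$ and all $H>0$,
\[
\int_U^{U+H}|Q(t)|^2dt=(H+O(N))\sum_{n\le N}|b_n|^2 .
\]
\end{theorem}

Averaging over intervals $[-U,U]$ gives $\|Q\|_2^2=(1+O(N/T))\sum|b_n|^2$.

For $X\in U(N)$ let $\Lambda_X(s)=\det(I-sX^*)$, and write $\Lambda_X(s)^K=\sum_mc_m(X)s^m$.

\begin{theorem}[Keating, Rodgers, Roditty-Gershon and Rudnick \cite{KRRR}]\label{tK}
For $0\le m\le KN$,
\[
\int_{U(N)}|c_m(X)|^2dX=\gamma_K(m/N)N^{K^2-1}+O_K(N^{K^2-2}),
\]
where
\begin{equation}\label{gamma}
\gamma_K(c)=\frac1{K!\prod_{j<K}j!^2}\int_{[0,1]^K}\delta(w_1+\dots+w_K-c)\prod_{i<j}(w_i-w_j)^2\,dw .
\end{equation}
Moreover $\gamma_K(c)=\gamma_K(K-c)$, and $\gamma_K(c)=c^{K^2-1}/(K^2-1)!$ for $0\le c\le1$.
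\end{theorem}

The matrix analogue of $Z$ is $V_X(\vartheta)=e^{-iN\vartheta/2}\Lambda_X(e^{i\vartheta})$, up to a constant of modulus one. The $c_m$ are orthogonal, by rotation invariance of Haar measure. Since $\int|V_X(0)|^{2K}dX\sim g_KN^{K^2}$ \cite{KS}, it follows that
\[
d\mu_K(\xi)=g_K^{-1}\gamma_K(K/2-\xi)\,d\xi
\]
is an even probability measure on $[-K/2,K/2]$, and that
\begin{equation}\label{rho}
\rho_{K,r}:=\lim_{N\to\infty}\frac{\int_{U(N)}|(V_X^K)^{(r)}(0)|^2dX}{N^{2r}\int_{U(N)}|V_X(0)|^{2K}dX}=\int\xi^{2r}d\mu_K(\xi).
\end{equation}

\section{Proof of Theorem \ref{t1}}\label{s:one}

All test functions and parameters other than $T$ are fixed, and implied constants may depend on them. We shall use the elementary bound
\begin{equation}\label{shift}
\|F(\cdot+v)\|_p\le e^{|v|/T}\|F\|_p\qquad(v\in\R,\ p\ge1).
\end{equation}
We also use $Z^{(j)}(t)\ll_j1+|t|$, and $\|Z\|_p\ge\|Z\|_2\gg1$ for $p\ge2$. Thus an error $o(1)$ is also $o(\|Z^K\|_p)$.

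Put $D=(iL)^{-1}d/dt$. For $\varphi\in C_c^\infty(\R)$ define $\hat\varphi$ and $\varphi(D)$ by
\[
\varphi(\xi)=\int_\R\hat\varphi(u)e^{iu\xi}du,\qquad \varphi(D)F(t)=\int_\R\hat\varphi(u)F(t+u/L)\,du .
\]
Write $\varphi^-(\xi)=\varphi(-\xi)$. If $\varphi$ and $F$ are real, then $\varphi^-(D)F=\overline{\varphi(D)F}$. For a fixed $F$ of polynomial growth,
\begin{equation}\label{mink}
\|\varphi(D)F\|_p\le\Big(\int_\R|\hat\varphi|+o(1)\Big)\|F\|_p+o(1).
\end{equation}
To see this, apply Minkowski's inequality and \eqref{shift} for $|u|\le\sqrt T$, and use the rapid decay of $\hat\varphi$ for $|u|>\sqrt T$.

The first lemma says that $Z^K$ has bounded frequencies, and that its highest frequencies come from a short Dirichlet polynomial. Its error terms are relative to the unknown norm of $Z^K$.

\begin{lemma}\label{lfreq}
Let $K\ge1$ and $r\ge0$ be integers, let $p\ge2$, and let $\varphi\in C_c^\infty(\R)$ be real.
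\begin{itemize}
\item[(i)] If $\varphi^-=(-1)^r\varphi$ and $\varphi(\xi)=\xi^r$ on $[-K,K]$, then
\[
\|D^r(Z^K)-\varphi(D)(Z^K)\|_p=o(\|Z^K\|_p).
\]
\item[(ii)] If $0<y\le\min(1,K/2)$ and $\varphi$ is supported in $(K/2-y,\infty)$, then
\[
\|\varphi(D)(Z^K)\|_p=\|W\|_p+o(\|Z^K\|_p),
\]
where
\[
W(t)=\sum_{n\le T^y}\frac{d_K(n)}{n^{1/2+it}}\,\varphi\Big(\frac{K\theta'(t)-\log n}{L}\Big).
\]
\end{itemize}
\end{lemma}

The second lemma is a smooth form of Bernstein's inequality.

\begin{lemma}\label{lmult}
For any $\sigma,\epsilon>0$ there is a real even $\varphi\in C_c^\infty(\R)$ such that $\varphi(\xi)=\xi^2$ on $[-\sigma,\sigma]$ and $\int|\hat\varphi|\le\sigma^2+\epsilon$.
\end{lemma}

The proofs are deferred to Sections \ref{s:freq} and \ref{s:mult}. For $0<x<\frac12$ define
\[
P_x(t)=\sum_{n\le T^x}n^{-1/2-it}\quad\text{if }|t|\ge T^{1-2x},\qquad P_x(t)=0\quad\text{otherwise}.
\]

\begin{proposition}\label{pB}
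Let $K\ge1$, $0<x<\frac12$ and $\epsilon>0$. For large $T$,
\begin{equation}\label{bern}
(2K-1)\av{Z'^{\,2}Z^{2K-2}}\le\big((\tfrac12-x)^2+\epsilon\big)L^2\av{Z^{2K}}+O\big(L^2\av{|P_x|^{2K}}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $p=2K$. By Lemma \ref{lmult} we can choose $\sigma\in(\frac12-x,\frac12)$ and a real even $\varphi_1\in C_c^\infty(\R)$, equal to $\xi^2$ on $[-\sigma,\sigma]$, with $\int|\hat\varphi_1|\le(\frac12-x)^2+\epsilon/3$. Let $\varphi_0\in C_c^\infty(\R)$ be real, even and equal to $\xi^2$ on $[-1,1]$. Then $\varphi_0-\varphi_1=\psi+\psi^-$, where $\psi\in C_c^\infty(\R)$ is real and supported in $[\sigma,\infty)$. Hence
\[
\varphi_0(D)Z=\varphi_1(D)Z+2\Re\,\psi(D)Z .
\]
We apply Lemma \ref{lfreq}(i) to $\varphi_0(D)Z$, the bound \eqref{mink} to $\varphi_1(D)Z$, and Lemma \ref{lfreq}(ii) with $y=x$ to $\psi(D)Z$. This gives
\begin{equation}\label{Z2}
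L^{-2}\|Z''\|_p\le\big((\tfrac12-x)^2+\epsilon/2\big)\|Z\|_p+2\|W\|_p,
\end{equation}
where
\[
W(t)=\sum_{n\le T^x}\frac{\psi\big((\theta'(t)-\log n)/L\big)}{n^{1/2+it}}
=\int_\R\hat\psi(u)e^{iu\theta'(t)/L}\sum_{n\le T^x}n^{-1/2-i(t+u/L)}\,du .
\]
The first expression vanishes unless $\theta'(t)\ge\sigma L$, which forces $|t|\ge T^{2\sigma}$. For such $t$, and $|u|\le T^\sigma$, the sum in the second expression is $P_x(t+u/L)$. Larger $u$ contribute $O(1/T)$. So $\|W\|_p\ll\|P_x\|_p+1/T$ by \eqref{shift}.

Next we integrate by parts twice on $[0,\infty)$. As $Z'(0)=0$, we obtain
\begin{align*}
(2K-1)\av{Z'^{\,2}Z^{2K-2}}&=-\av{Z''Z^{2K-1}}+\frac{\av{Z^{2K}}-Z(0)^{2K}}{2KT^2}\\
&\le\|Z''\|_p\|Z\|_p^{p-1}+T^{-2}\|Z\|_p^p .
\end{align*}
Now insert \eqref{Z2}, and use $\|P_x\|_p\|Z\|_p^{p-1}\le\delta\|Z\|_p^p+O_\delta(\|P_x\|_p^p)$ with $\delta$ small.
\end{proof}

It remains to pass from integrals over $[0,T]$ to our averages. This requires no regularity in the growth of $I_K(T)$.

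\begin{lemma}\label{lsm}
Let $f\ge0$ be even, continuous and of polynomial growth, and let $m\ge0$. As $T\to\infty$, every limit point of $\av f/(L^m\av{Z^{2K}})$ lies between the lower and upper limits of $\int_0^Tf/(L^mI_K(T))$.
\end{lemma}

\begin{proof}
We have
\[
\av f=\frac1{T^2}\int_0^\infty\Big(\int_0^Uf\Big)e^{-U/T}dU .
\]
The range $U\le T/L$ contributes at most $(TL)^{-1}\int_0^Tf\le e\av f/L$, and the range $U\ge TL^2$ contributes $o(1)$. The same is true with $Z^{2K}$ in place of $f$. In the remaining range $\log U\sim L$ uniformly, and we compare the two integrands.
\end{proof}

We now take $K=3$ and $x=\frac13$ in \eqref{bern}. Theorem \ref{tMV} gives
\[
\av{|P_{1/3}|^6}\ll\sum_{n\le T}\frac{d_3(n)^2}{n}\ll L^9,
\]
and \eqref{main} follows on dividing by $5$. If \eqref{hyp} holds, Lemma \ref{lsm} provides $\epsilon>0$ such that $\av{Z'^{\,2}Z^4}\ge(\frac1{180}+2\epsilon)L^2\av{Z^6}$ for all large $T$. Together with \eqref{main} this gives $\av{Z^6}\ll L^9$, and Theorem \ref{t1} is proved. \qed

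\section{Proof of Theorem \ref{t2}}\label{s:two}

Put $F=Z^K$, $b=K/2-1$ and $\kappa=\kappa_K(T)$. We attach to $F$ a probability measure $\nu_T$ on the frequencies, and compare it with $\kappa\mu_K$ outside $[-b,b]$.

Let $w(t)=(2T)^{-1/2}e^{-|t|/2T}$ and $G=wF$, so that $\|G\|_{L^2(\R)}=\|F\|_2$. Let $\nu_T$ be the probability measure with density proportional to $|\int G(t)e^{-iL\xi t}dt|^2$. It is even because $G$ is real. For real $\varphi\in C_c^\infty(\R)$, Plancherel's theorem gives
\[
\|\varphi(D)G\|_{L^2(\R)}^2=\|F\|_2^2\int\varphi^2d\nu_T .
\]
Also
\[
\varphi(D)G(t)-w(t)\varphi(D)F(t)=\int_\R\hat\varphi(u)F(t+u/L)\big(w(t+u/L)-w(t)\big)du .
\]
For $|u|\le\sqrt T$ the last bracket is $O(T^{-1/2}w(t+u/L))$, and larger $u$ contribute $o(1)$ to the norm in $L^2(\R)$. Therefore
\begin{equation}\label{spec}
\frac{\|\varphi(D)F\|_2^2}{\|F\|_2^2}=\int\varphi^2d\nu_T+o(1).
\end{equation}

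\begin{proposition}\label{ptop}
We have $\kappa\ll1$. If $\psi\in C_c^\infty(\R)$ is real and supported in $(b,\infty)$, then
\[
\int\psi^2d\nu_T=\kappa\int\psi^2d\mu_K+o(1).
\]
\end{proposition}

\begin{proof}
Choose $0<y<1$ such that $\psi$ is supported in $(K/2-y,\infty)$, and let $W$ be the sum in Lemma \ref{lfreq}(ii). Put
\[
Q(t)=\sum_{n\le T^y}\frac{d_K(n)}{n^{1/2+it}},\qquad W_0(t)=\sum_{n\le T^y}\frac{d_K(n)}{n^{1/2+it}}\psi\Big(\frac K2-\frac{\log n}L\Big).
\]
Then
\[
W(t)-W_0(t)=\int_\R\hat\psi(u)\big(e^{iuK\theta'(t)/L}-e^{iuK/2}\big)Q(t+u/L)\,du .
\]
For $T/L\le|t|\le TL^2$ the bracket is $O(|u|\log L/L)$, and it is always at most $2$ in modulus. By Theorem \ref{tMV} we have $\|Q(\cdot+u/L)\|_2^2\ll L^{K^2}$. The range $|t|<T/L$ contributes $O(L^{K^2-1})$ to this mean square, and $|t|>TL^2$ contributes $o(1)$. All three estimates are uniform in $u$, so Minkowski's inequality gives $\|W-W_0\|_2=o(L^{K^2/2})$.

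We evaluate $\|W_0\|_2$ by Theorem \ref{tMV}, the classical formula
\[
\sum_{n\le N}\frac{d_K(n)^2}n\sim\frac{a_K(\log N)^{K^2}}{(K^2)!},
\]
and partial summation. The result is
\[
\frac{\|W_0\|_2^2}{a_KL^{K^2}}\longrightarrow\int_0^1\psi\Big(\frac K2-c\Big)^2\frac{c^{K^2-1}}{(K^2-1)!}\,dc=g_K\int\psi^2d\mu_K,
\]
where the equality is the last assertion of Theorem \ref{tK}. By Lemma \ref{lfreq}(ii) and \eqref{spec},
\[
\Big(\int\psi^2d\nu_T\Big)^{1/2}=\kappa^{1/2}\Big(\Big(\int\psi^2d\mu_K\Big)^{1/2}+o(1)\Big)+o(1).
\]
The left side is bounded. Taking one $\psi$ with $\int\psi^2d\mu_K>0$ shows that $\kappa\ll1$, and then we may square.
\end{proof}

Let $\varphi$ be as in Lemma \ref{lfreq}(i). That lemma and \eqref{spec} give
\[
\rho_{K,r}R_{K,r}(T)=\int\varphi^2d\nu_T+o(1),
\]
while $\rho_{K,r}=\int\varphi^2d\mu_K$. Fix $0<\delta<\frac12$. Take a smooth $h$ with $0\le h\le1$, equal to $0$ on $(-\infty,b+\delta]$ and to $1$ on $[b+2\delta,\infty)$, and put $\psi=h\varphi$. The function $f=\varphi^2-\psi^2-(\psi^-)^2$ satisfies $0\le f\le(b+2\delta)^{2r}$. Both measures are even, so Proposition \ref{ptop} yields
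\[
\rho_{K,r}\big(R_{K,r}(T)-\kappa\big)=\int f\,d\nu_T-\kappa\int f\,d\mu_K+o(1).
\]
Each integral on the right lies in $[0,(b+2\delta)^{2r}]$. Letting $\delta\to0$ proves \eqref{sandwich}. The bound for $\varepsilon_{K,r}$ follows from
\[
\rho_{K,r}\ge\Big(\frac{K-1}2\Big)^{2r}\mu_K\Big(\Big[\frac{K-1}2,\frac K2\Big]\Big).
\]

We turn to the consequences. The bound $I_K(T)\ll TL^{K^2}$ is equivalent to $\liminf\kappa>0$. By Karamata's Tauberian theorem and its Abelian converse, \eqref{KS} is equivalent to $\kappa\to1$. Since $\kappa$ is bounded and independent of $r$, and $\varepsilon_{K,r}\to0$, parts (a) and (b) follow from \eqref{sandwich}.

If Conjecture \ref{cB} holds for the pair $(K,r)$, then $R_{K,r}(T)\to1$ by Lemma \ref{lsm}. When $\varepsilon_{K,r}<1$, we deduce from \eqref{sandwich} that
\begin{equation}\label{one}
1-\varepsilon_{K,r}-o(1)\le\frac{\av{Z^{2K}}}{a_Kg_KL^{K^2}}\le\frac1{1-\varepsilon_{K,r}}+o(1).
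\end{equation}
This proves (c). It also proves (d), because the Lindel\"of hypothesis is equivalent to $I_K(T)\ll T^{1+\epsilon}$ for all $K$ and $\epsilon>0$ \cite[Theorem 13.2]{Tit}. \qed

\section{Proof of Lemma \ref{lfreq}}\label{s:freq}

We first restrict the range of $t$. The function $Z$ is real and even, and $\theta'$ is even. It follows from the hypotheses on $\varphi$ that every function whose norm appears in the lemma has even modulus. Each is also $O((1+|t|)^K)$, uniformly in $T$. For $W$ this holds because only the terms with $\log n\le K\theta'(t)$ are present. Take $\eta=1/(2pK+2)$. The ranges $|t|\le T^\eta$ and $|t|\ge TL^2$ then contribute $o(1)$ to each norm, and we may assume that
\[
T^\eta\le t\le TL^2 .
\]

For such $t$ let
\[
S_t(v)=e^{i\theta(t)}\sum_{n\le t}n^{-1/2-it}e^{iv(\theta'(t)-\log n)}.
\]
We claim that
\begin{equation}\label{local}
Z(t+v)=S_t(v)+O(t^{-1/3})\qquad(|\Re v|\le t^{1/20},\ |\Im v|\le1/L).
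\end{equation}
Indeed $t^{|\Im v|}\ll1$, so \cite[Theorem 4.11]{Tit} gives
\[
\zeta(\tfrac12+it+iv)=\sum_{n\le t}n^{-1/2-it-iv}+O(t^{-1/2}),
\]
and the sum is $O(t^{1/2})$. By Stirling's formula,
\[
\theta'(t)=\tfrac12\log\frac t{2\pi}+O(1/t),\qquad\theta(t+v)=\theta(t)+v\theta'(t)+O(t^{-9/10}).
\]
Multiplying these approximations gives \eqref{local}.

By the definition of $\hat\varphi$,
\[
\Sigma(t):=\int_\R\hat\varphi(u)S_t(u/L)^Kdu=e^{iK\theta(t)}\!\!\sum_{n_1,\dots,n_K\le t}\!\!\frac{\varphi\big((K\theta'(t)-\log(n_1\cdots n_K))/L\big)}{(n_1\cdots n_K)^{1/2+it}} .
\]
We use \eqref{local} for $|u|\le t^{1/20}$, and the rapid decay of $\hat\varphi$ for larger $u$, to get
\[
\varphi(D)(Z^K)(t)-\Sigma(t)\ll T^{-\eta/3}\Big(1+\int_{|u|\le T}|\hat\varphi(u)|\,|Z(t+u/L)|^Kdu\Big).
\]
By \eqref{shift} the right side has norm $o(\|Z^K\|_p)$. We may therefore replace $\varphi(D)(Z^K)$ by $\Sigma$ in both parts of the lemma.

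For (ii), choose $\delta>0$ so that $\varphi$ is supported in $[K/2-y+\delta,\infty)$. In every non-zero term of $\Sigma(t)$ or $W(t)$, the integer $n=n_1\cdots n_K$ satisfies
\[
n\le t^{K/2}T^{y-K/2-\delta}=t^y(t/T)^{K/2-y}T^{-\delta}\le\min(t,T^y)
\]
once $T$ is large. Thus neither truncation has any effect, and $\Sigma(t)=e^{iK\theta(t)}W(t)$. This proves (ii).

For (i), note that every argument of $\varphi$ in $\Sigma(t)$ has modulus at most $K/2+o(1)$. Hence $\Sigma(t)=(iL)^{-r}(S_t^K)^{(r)}(0)$. Cauchy's estimate on the circle $|v|=1/L$, applied to \eqref{local}, gives
\[
D^jZ(t)=(iL)^{-j}S_t^{(j)}(0)+O_j(T^{-\eta/3}).
\]
This proves (i) when $K=1$. Together with \eqref{mink}, that case shows that $\|D^jZ\|_q\ll\|Z\|_q$ for every $j$ and every $q\ge2$. For general $K$, Leibniz's rule gives
\[
D^r(Z^K)(t)-\Sigma(t)\ll T^{-\eta/3}\Big(1+\sum_{j\le r}|D^jZ(t)|\Big)^K .
\]
The norm of the right side is $\ll T^{-\eta/3}\|Z\|_{pK}^K=T^{-\eta/3}\|Z^K\|_p$, which completes the proof. \qed

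\section{Proof of Lemma \ref{lmult}}\label{s:mult}

We smooth the periodic function that appears in the classical interpolation proof of Bernstein's inequality, which goes back to M.~Riesz; see \cite[Chapter 11]{Boas}. Let $\delta>0$ and $\tau=\sigma+\delta$. The series
\[
\Pi(\xi)=\frac{\tau^2}3+\frac{4\tau^2}{\pi^2}\sum_{j\ge1}\frac{(-1)^j}{j^2}\cos\frac{\pi j\xi}{\tau}
\]
equals $\xi^2$ on $[-\tau,\tau]$, and the moduli of its coefficients sum to $\tau^2$. Let $\omega$ be a smooth even probability density supported in $[-\delta,\delta]$, and let $c=\int\xi^2\omega(\xi)d\xi\le\delta^2$. Then $\Pi*\omega-c$ is smooth, even and periodic, and equals $\xi^2$ on $[-\sigma,\sigma]$. The moduli of its Fourier coefficients sum to at most $\tau^2+\delta^2$.

For $A>0$ put
\[
\chi=(2A)^{-1}\,\mathbf 1_{[-A,A]}*\mathbf 1_{[-A-\tau,A+\tau]}*\omega .
\]
This function is smooth, even, compactly supported and equal to $1$ on $[-\sigma,\sigma]$. The Cauchy--Schwarz inequality and Plancherel's theorem give $\int|\hat\chi|\le(1+\tau/A)^{1/2}$. Multiplying $\chi$ by an exponential only translates $\hat\chi$. So $\varphi=(\Pi*\omega-c)\chi$ satisfies
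\[
\int|\hat\varphi|\le(\tau^2+\delta^2)(1+\tau/A)^{1/2},
\]
and it suffices to take $\delta$ small and $A$ large. \qed

\section{Comparison with known formulae}\label{s:comp}

We first confirm the constant in Conjecture \ref{cA}. By \eqref{gamma} and \eqref{rho}, $\rho_{K,1}$ is the variance of $w_1+\dots+w_K$ under the density proportional to $\prod_{i<j}(w_i-w_j)^2$ on $[0,1]^K$. Let $p_j$ be the orthonormal Legendre polynomials on $[0,1]$. By the Christoffel--Darboux formula, this variance is
\[
\frac12\iint(u-v)^2\Big(\sum_{j<K}p_j(u)p_j(v)\Big)^2du\,dv=\Big(\int_0^1u\,p_{K-1}(u)p_K(u)\,du\Big)^2=\frac{K^2}{4(4K^2-1)} .
\]
Dividing by $K^2$ gives Hughes's constant.

For $K=2$ we have $\varepsilon_{2,r}=0$, $a_2g_2=1/(2\pi^2)$ and
\[
\rho_{2,r}=4\int_0^1(1-c)^{2r}c^3dc=\frac{24\,(2r)!}{(2r+4)!}.
\]
Ingham's fourth moment says that $\kappa_2(T)\to1$, so \eqref{sandwich} gives $R_{2,r}(T)\to1$ for every $r$. The case $r=1$ reads $\av{Z^2Z'^{\,2}}\sim L^6/(120\pi^2)$, in agreement with Conrey \cite{Con}.

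For $K=3$, keeping only the part of \eqref{rho} with $|\xi|\ge\frac12$, we find
\[
\frac1{\varepsilon_{3,r}}\ge\frac37\int_0^1(3-2c)^{2r}c^8dc\ge\frac37\Big(\frac{3^{2r+9}\,8!\,(2r)!}{2^9\,(2r+9)!}-\frac{(3/2)^8}{4r+2}\Big).
\]
Thus $\varepsilon_{3,10}<1/637$. By \eqref{one}, the single case $(K,r)=(3,10)$ of Conjecture \ref{cB} implies that, for large $T$,
\[
41.93<\frac{9!\av{Z^6}}{a_3L^9}<42.07 .
\]

\section{The eighth moment}\label{s:eight}

Suppose that Conjecture \ref{cA} holds for $K$. Proposition \ref{pB} and Lemma \ref{lsm} then give
\begin{equation}\label{red}
I_K(T)\ll T\av{|P_x|^{2K}}\qquad\text{for}\quad\frac12-\frac1{2\sqrt{2K+1}}<x<\frac12 .
\end{equation}
Theorem \ref{tMV} bounds the right side sharply when $x\le1/K$. The lower endpoint in \eqref{red} is $0.311\ldots$ for $K=3$, but it exceeds $1/K$ for $K\ge4$. For $K=4$ it equals $\frac13$, and large value estimates still give a substantial saving. For comparison, the unconditional exponent for the eighth moment in \cite{dFP} is slightly below $\frac32$.

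\begin{proposition}\label{p8}
Conjecture \ref{cA} for $K=4$ implies $I_4(T)\ll_\epsilon T^{356/291+\epsilon}$.
\end{proposition}

\begin{proof}
Take $x=\frac13+\delta$ in \eqref{red}, and write $\lesssim$ for an inequality up to a factor $T^{O(\delta)}$. It is enough to bound $\int|Q|^8$ over $T^{1/3-2\delta}\le t\le TL^2$, where
\[
Q(t)=\sum_{M<n\le M'}n^{-1/2-it},\qquad M'\le\min(2M,T^x).
\]
The $A$-process \cite{GK} turns Bourgain's exponent pair $(\frac{13}{84}+\epsilon,\frac{55}{84}+\epsilon)$ \cite{Bou} into $(\frac{13}{194}+\epsilon,\frac{152}{194}+\epsilon)$. Hence
\[
Q(t)\lesssim T^{13/194}M^{42/194}+M^{1/2}/t\lesssim T^{27/194}.
\]

Let $m(V)$ be the measure of the set on which $|Q|\ge V\ge1$. Theorem \ref{tMV}, applied to $Q^3$, gives $m(V)\lesssim TV^{-6}$. We also use Huxley's large value theorem \cite{Hux}, \cite[Chapter 9]{IK}. It states that, if $B=\sum|b_n|^2$, then the number of $1$-spaced points of $[0,H]$ at which $|\sum_{n\le N}b_nn^{-it}|\ge V$ is
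\[
\ll_\epsilon(NH)^\epsilon\big(BNV^{-2}+B^3NHV^{-6}\big).
\]
Applied to $Q^2$, this gives $m(V)\lesssim T^{2/3}V^{-4}+T^{5/3}V^{-12}$. Therefore, for $1\le V\lesssim T^{27/194}$,
\[
V^8m(V)\lesssim T^{2/3}V^4+\min\big(TV^2,T^{5/3}V^{-4}\big)\lesssim T^{356/291}+T^{11/9}.
\]
Since $\frac{11}9<\frac{356}{291}$, summing over dyadic $V$ and taking $\delta$ small completes the proof.
\end{proof}

\end{document}
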